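\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm, a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Instability of standing waves by blow-up]{A short proof of the instability of the critical standing waves for the nonlinear Klein-Gordon equation in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35L71; Secondary 35B35, 35B44}
\keywords{Nonlinear Klein-Gordon equation, standing waves, critical frequency, strong instability, concavity method}

\begin{abstract}\noindent
We study the standing waves $e^{i\omega t}\phi_\omega$ of the equation
\[
u_{tt}-u_{xx}+u=|u|^{p-1}u,\qquad t\in\R,\ x\in\R,
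\]
for $1<p<5$ at the critical frequency $|\omega|=\sqrt{(p-1)/4}$. Wu (2017) proved that they are orbitally unstable, by spectral analysis, modulation and a localized virial identity. We give an elementary proof that uses none of these tools. It consists in differentiating twice the second moments of the energy density and of $|u|^2$. The conclusion is also stronger: arbitrarily close to the standing wave there are data whose solutions blow up in finite time.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the nonlinear Klein-Gordon equation on the line,
\begin{equation}\label{eq:NKG}
u_{tt}-u_{xx}+u=|u|^{p-1}u,\qquad t\in\R,\ x\in\R,
\end{equation}
where $u$ is complex valued and $1<p<5$, with the initial condition
\begin{equation}\label{eq:data}
u(0,x)=u_0(x),\qquad u_t(0,x)=u_1(x).
\end{equation}
Write $\vec u=(u,u_t)$, $\vec u_0=(u_0,u_1)$ and $X=H^1(\R)\times L^2(\R)$. We take for granted the standard local theory \cite{CH,GV}: each $\vec u_0\in X$ gives a unique maximal solution $\vec u\in C([0,T);X)$ of the Duhamel form of \eqref{eq:NKG}--\eqref{eq:data}, and this solution conserves the charge and the energy,
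\begin{align}
Q(\vec u)&=\im\int u\bar u_t\,dx,\label{eq:Q}\\
E(\vec u)&=\|u_t\|_{L^2}^2+\|u_x\|_{L^2}^2+\|u\|_{L^2}^2-\frac2{p+1}\|u\|_{L^{p+1}}^{p+1}.\label{eq:E}
\end{align}
If $T<\infty$, then $\|\vec u(t)\|_X\to\infty$ as $t\to T$, and the solution is said to blow up in finite time.

For $|\omega|<1$, a standing wave is a solution $e^{i\omega t}\phi_\omega(x)$ of \eqref{eq:NKG} whose profile $\phi_\omega\in H^1(\R)\setminus\{0\}$ satisfies
\begin{equation}\label{eq:elliptic}
-\phi''+(1-\omega^2)\phi-|\phi|^{p-1}\phi=0.
\end{equation}
Its stability depends on the position of $|\omega|$ relative to
\[
\omega_c=\sqrt{\frac{p-1}4}.
\]
By the work of Shatah \cite{Sh}, Shatah and Strauss \cite{SS}, and Grillakis, Shatah and Strauss \cite{GSS}, the wave is orbitally stable for $\omega_c<|\omega|<1$ and unstable for $|\omega|<\omega_c$. Their criterion degenerates at $|\omega|=\omega_c$. There the abstract theorems of Comech and Pelinovsky \cite{CP} and Maeda \cite{Ma} give orbital instability when $p\ge2$. Wu \cite{Wu} obtained it for all $1<p<5$. His proof establishes a coercivity property of the linearized action, modulates the phase, position and frequency, and uses the resulting estimates to control the errors in a localized virial identity.

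Less was known about instability by blow-up, or strong instability. Berestycki and Cazenave \cite{BC} proved it for $\omega=0$. Liu, Ohta and Todorova \cite{LOT} proved it for a range of frequencies that does not reach $\omega_c$. In dimensions $d\ge2$, Ohta and Todorova \cite{OT} reached the critical frequency. They bound the localization errors through the decay of radial $H^1$ functions, which has no counterpart on the line; the same obstacle is pointed out in the recent paper \cite{Oh}. Strong instability for $d=1$ and $|\omega|=\omega_c$ was conjectured in the introduction of the arXiv version of \cite{Wu}.

To state the result, put $\vec\Phi_\omega=(\phi_\omega,i\omega\phi_\omega)$ and, for $\varepsilon>0$,
\[
U_\varepsilon(\vec\Phi_\omega)=\Big\{\vec u\in X:\ \inf_{\theta,y\in\R}\big\|\vec u-e^{i\theta}\vec\Phi_\omega(\cdot-y)\big\|_X<\varepsilon\Big\}.
\]

\begin{definition}\label{def:stability}
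The standing wave $e^{i\omega t}\phi_\omega$ is orbitally stable if to each $\varepsilon>0$ there corresponds $\delta>0$ such that every solution with $\|\vec u_0-\vec\Phi_\omega\|_X<\delta$ is global and stays in $U_\varepsilon(\vec\Phi_\omega)$. It is orbitally unstable if this fails. It is strongly unstable if every neighborhood of $\vec\Phi_\omega$ in $X$ contains data whose solution blows up in finite time.
\end{definition}

Our result contains the main theorem of \cite{Wu} and confirms the conjecture.

\begin{thm}\label{thm:main}
Let $1<p<5$ and $|\omega|=\sqrt{\frac{p-1}4}$, and let $\phi_\omega\in H^1(\R)\setminus\{0\}$ solve \eqref{eq:elliptic}. Then the standing wave $e^{i\omega t}\phi_\omega$ is strongly unstable. In particular, it is orbitally unstable.
\end{thm}

The idea is to integrate the virial identity once more in time instead of localizing it. For compactly supported data no cutoff is needed, and the virial functional is the derivative of a quantity $V(t)$ built from the second moment of the energy density. For suitable data near $\vec\Phi_\omega$, the identity forces $V(t)\to-\infty$ if the solution is global. In Glassey's argument for the Schr\"odinger equation \cite{Gl} this would already be a contradiction, but here the energy density has no sign. We observe that $V$ plays the role of the energy in Levine's concavity argument \cite{Le,PS}, when that argument is applied to $\int(x^2+K)|u|^2\,dx$ with $K$ large. So a negative $V$ leads to blow-up just as a negative energy does.

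Several ingredients are borrowed. The local conservation laws are classical; see \cite{St}. The virial functional, the completion of the square $\|u_t-i\omega u\|_{L^2}^2$ at the critical frequency, and the perturbation of $\vec\Phi_\omega$ by a constant factor come from \cite{OT} and \cite{Wu}. We reprove what we need of them. The step that we have not seen elsewhere is the coupling of the two second moments in Lemma \ref{lem:lower}.

Section 2 contains the algebraic identities and the properties of solutions with compactly supported data. In Section 3 we derive the virial identities, choose the data, and prove Theorem \ref{thm:main}.

\section{Preliminary}

\subsection{Notations}
From now on $\omega^2=\frac{p-1}4$. Integrals without limits are taken over $\R$. To a pair $(u,v)\in X$ we attach the densities
\begin{align*}
e&=|v|^2+|u_x|^2+|u|^2-\tfrac2{p+1}|u|^{p+1},
& m&=2\re(u_x\bar v),\\
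\sigma&=|v|^2+|u_x|^2-|u|^2+\tfrac2{p+1}|u|^{p+1},
& n&=|v|^2-|u_x|^2-|u|^2+|u|^{p+1}.
\end{align*}
Along a solution we take $v=u_t$. Thus $E=\int e\,dx$. We also use the conserved functional
\[
J=(1+\omega^2)E+4\omega Q,
\]
which is continuous on $X$.

\subsection{Some basic properties}
The value of the critical frequency enters through the first part of the next lemma.

\begin{lem}\label{lem:algebra}
The following identities hold.
\begin{itemize}
\item[(1)] $\displaystyle\int(\omega^2\sigma-n)\,dx=J(u,v)-2\|v-i\omega u\|_{L^2}^2$ for every $(u,v)\in X$.
\item[(2)] $J(\vec\Phi_\omega)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Since $p-1=4\omega^2$, we have $\frac{2\omega^2}{p+1}-1=-\frac{2(1+\omega^2)}{p+1}$. Comparing coefficients then gives
\[
\omega^2\sigma-n=(1+\omega^2)e-2\big(|v|^2+\omega^2|u|^2\big).
\]
Substitute $|v|^2+\omega^2|u|^2=|v-i\omega u|^2-2\omega\im(u\bar v)$ and integrate to obtain (1).

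Now take $(u,v)=\vec\Phi_\omega$, so that $v-i\omega u=0$. Multiplying \eqref{eq:elliptic} by $\bar\phi_\omega$ and integrating shows that $\int n\,dx=0$. Multiplying it by $\bar\phi_\omega'$ and taking the real part shows that $\sigma_x=0$. As $\sigma$ is integrable, $\sigma=0$. Hence (2) follows from (1).
\end{proof}

The next lemma is standard. It justifies the differentiations and the integrations by parts in Section 3.

\begin{lem}\label{lem:support}
Let $u_0,u_1\in C_c^\infty(\R)$ be supported in $[-R,R]$. Then
\[
u\in C([0,T);H^2)\cap C^1([0,T);H^1)\cap C^2([0,T);L^2),
\]
and $u(t,x)=0$ for $|x|\ge R+t$.
\end{lem}

\begin{proof}
The map $z\mapsto|z|^{p-1}z$ is $C^1$ on $\C=\R^2$, and $H^1(\R)\subset L^\infty(\R)$. So $|u|^{p-1}u\in C([0,T);H^1)$. Duhamel's formula gives $\vec u\in C([0,T);H^2\times H^1)$, and the equation gives $u_{tt}\in C([0,T);L^2)$.

Let $e_0=|u_t|^2+|u_x|^2+|u|^2$ and $G(t)=\int_{|x|>R+t}e_0\,dx$. By \eqref{eq:NKG},
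\[
\partial_te_0=m_x+2|u|^{p-1}\re(u\bar u_t).
\]
Since $|m|\le e_0$, the boundary terms in $G'$ are nonpositive, and $G'\le\|u\|_{L^\infty}^{p-1}G$. As $G(0)=0$, Gronwall's inequality gives $G=0$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Virial identities}
Let $u$ be a solution with $u_0,u_1\in C_c^\infty(\R)$. Fix the weight
\[
w(x)=x^2+K,\qquad K=\frac{p+1}{(p-1)\omega^2},
\]
and define
\[
V(t)=\omega^2\int w\,e\,dx-\|u\|_{L^2}^2,\qquad M(t)=\int w|u|^2\,dx.
\]

\begin{lem}\label{lem:virial}
The functions $V$ and $M$ are $C^2$ on $[0,T)$, and
\begin{align}
V''&=2J(\vec u_0)-4\|u_t-i\omega u\|_{L^2}^2,\label{eq:V}\\
M''&=2\int w\,n\,dx+2\|u\|_{L^2}^2.\label{eq:M}
\end{align}
\end{lem}

\begin{proof}
Multiply \eqref{eq:NKG} by $2\bar u_t$, $2\bar u_x$ and $2\bar u$ in turn, and take real parts. This gives
\[
e_t=m_x,\qquad m_t=\sigma_x,\qquad (|u|^2)_{tt}=(|u|^2)_{xx}+2n.
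\]
By Lemma \ref{lem:support}, every term here lies in $C([0,T);L^1)$ and is supported in $|x|\le R+t$. We may therefore integrate against $w$ or $1$ and integrate by parts. Since $w''=2$, the third identity yields \eqref{eq:M} and
\[
\frac{d^2}{dt^2}\|u\|_{L^2}^2=2\int n\,dx.
\]
The first two yield
\[
\frac{d^2}{dt^2}\int w\,e\,dx=-\frac d{dt}\int 2x\,m\,dx=2\int\sigma\,dx.
\]
Thus $V''=2\int(\omega^2\sigma-n)\,dx$. Now \eqref{eq:V} follows from Lemma \ref{lem:algebra} (1) and the conservation of $J$.
\end{proof}

\subsection{The choice of the initial data}

\begin{lem}\label{lem:data}
For every $\delta>0$ there are $u_0,u_1\in C_c^\infty(\R)$ such that
\[
\|\vec u_0-\vec\Phi_\omega\|_X<\delta\qquad\text{and}\qquad J(\vec u_0)<0.
\]
\end{lem}

\begin{proof}
All terms of $J$ are quadratic except the one containing the $L^{p+1}$ norm. By Lemma \ref{lem:algebra} (2), for every $\lambda>1$,
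\[
J(\lambda\vec\Phi_\omega)=J(\lambda\vec\Phi_\omega)-\lambda^2J(\vec\Phi_\omega)
=-\frac{2(1+\omega^2)}{p+1}\big(\lambda^{p+1}-\lambda^2\big)\|\phi_\omega\|_{L^{p+1}}^{p+1}<0.
\]
Hence the open set $\{\vec u\in X:\|\vec u-\vec\Phi_\omega\|_X<\delta,\ J(\vec u)<0\}$ is not empty. It therefore meets the dense subspace $C_c^\infty\times C_c^\infty$.
\end{proof}

\subsection{Lower control of $M''$}

\begin{lem}\label{lem:lower}
If $u_0,u_1\in C_c^\infty(\R)$, then on $[0,T)$,
\[
M''\ge(p+3)\int w|u_t|^2\,dx-\frac{p+1}{\omega^2}\,V.
\]
\end{lem}

\begin{proof}
By the definitions of $n$ and $e$,
\[
2n=(p+3)|u_t|^2+(p-1)\big(|u_x|^2+|u|^2\big)-(p+1)e.
\]
Insert this into \eqref{eq:M}, and drop the nonnegative terms $2\|u\|_{L^2}^2$ and $(p-1)\int w|u_x|^2\,dx$. Using $w\ge K$ and $\int w\,e\,dx=\omega^{-2}\big(V+\|u\|_{L^2}^2\big)$, we get
\[
M''\ge(p+3)\int w|u_t|^2\,dx+(p-1)K\|u\|_{L^2}^2-\frac{p+1}{\omega^2}\big(V+\|u\|_{L^2}^2\big).
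\]
The two terms containing $\|u\|_{L^2}^2$ cancel by the choice of $K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Given $\delta>0$, take $\vec u_0$ as in Lemma \ref{lem:data}, and suppose that $T=\infty$. By \eqref{eq:V} we have $V''\le2J(\vec u_0)<0$, so $V(t)\to-\infty$ as $t\to\infty$. Lemma \ref{lem:lower} then gives $t_0\ge0$ such that
\[
M''\ge(p+3)\int w|u_t|^2\,dx+1\qquad\text{for }t\ge t_0.
\]
In particular $M''\ge1$ there. After increasing $t_0$, we may assume that $M>0$ and $M'>0$ on $[t_0,\infty)$. On this interval the Cauchy-Schwarz inequality gives
\[
(M')^2=4\Big(\re\int w\,u\bar u_t\,dx\Big)^2\le4M\int w|u_t|^2\,dx\le\frac4{p+3}\,MM''.
\]
With $\alpha=\frac{p-1}4>0$, this reads $MM''\ge(1+\alpha)(M')^2$. Therefore
\[
(M^{-\alpha})''=-\alpha M^{-\alpha-2}\big(MM''-(1+\alpha)(M')^2\big)\le0.
\]
So $M^{-\alpha}$ is a positive concave function on $[t_0,\infty)$ whose derivative at $t_0$ is negative. This is impossible, and hence $T<\infty$.

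Since $\delta$ was arbitrary, the standing wave is strongly unstable. Finally, each set $U_\varepsilon(\vec\Phi_\omega)$ is bounded in $X$, while $\|\vec u(t)\|_X\to\infty$ as $t\to T$. The solution thus leaves every $U_\varepsilon(\vec\Phi_\omega)$ before time $T$, and the standing wave is orbitally unstable. \qed

\end{document}
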